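\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Chern slopes with prescribed \'etale $\pi_1$]
{Chern Slopes with Prescribed \'Etale Fundamental Group in Positive Characteristic}
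\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the \'etale fundamental group of a nonsingular projective surface over an
algebraically closed field of characteristic $p>0$. When $G$ is the group of a curve, Urz\'ua
showed that the Chern slopes $c_1^2/c_2$ of minimal surfaces of general type with fundamental
group $G$ are dense in $[2,\infty)$. We prove that, for every $G$ and every $p$, \emph{every}
rational number greater than $1/2$ is the slope of such a surface, and that its canonical class
can be taken ample. No other number is a slope for all $G$. The proof combines a family of
complete intersections, whose Chern numbers are linear forms in two free parameters, with simply
connected covers of the plane branched along the lines of a finite geometry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The geography problem in characteristic \texorpdfstring{$p$}{p}}
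Fix an algebraically closed field $\kk$ of characteristic $p>0$; the case $p=2$ is included.
Varieties are irreducible and, unless we say otherwise, defined over $\kk$, and $\pi_1$ denotes
the \'etale fundamental group. If $S$ is a minimal nonsingular projective surface of general type
with $c_2(S)\neq0$, its \emph{Chern slope} is $c_1^2(S)/c_2(S)$. We are interested in the slopes
that remain available once $\pi_1(S)$ is fixed.

Over $\CC$ the slope is at most $3$, by the Bogomolov--Miyaoka--Yau inequality. Sommese
\cite{Som} realised every rational number of $[1/5,3]$, without prescribing the fundamental
group, and Roulleau and Urz\'ua \cite{RU} obtained density in $[2,3]$ for simply connected
surfaces. For the topological fundamental group of an arbitrary projective surface, Troncoso and
Urz\'ua \cite{TU} proved density in $[1,3]$ and conjectured that the canonical class can be taken
ample. Falla Luza \cite{FL} enlarged their interval to $[1/2,3]$, with ample canonical class on
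$[1/2,2]$.

These theorems do not carry over to $\kk$ by reduction modulo $p$: a surface over $\kk$ need not
lift, and the fundamental group can change under specialisation. The range is different too,
since slopes greater than $3$ occur \cite{Szp,Eas}. The best result we know with control of
$\pi_1$ concerns the groups of curves.

\begin{theorem}[Urz\'ua \cite{Urz}]\label{thm:urzua}
Let $C$ be a nonsingular projective curve over $\kk$. Then the Chern slopes of minimal surfaces
of general type $S$ with $\pi_1(S)\simeq\pi_1(C)$ are dense in $[2,\infty)$.
\end{theorem}

This leaves open the counterpart over $\kk$ of the problem of \cite{TU}: which slopes occur for
an arbitrary group, and which of them occur with ample canonical class?

\subsection{Results}
Call a profinite group \emph{admissible} if it is isomorphic to the fundamental group of a
nonsingular projective surface over $\kk$. We determine the slopes common to all admissible
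groups.

\begin{theorem}\label{thm:exact}
For a real number $r$ the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r$ is rational and $r>1/2$.
\item Every admissible group is the fundamental group of a nonsingular projective surface with
ample canonical class and Chern slope $r$.
\item Every admissible group is the fundamental group of a minimal surface of general type with
Chern slope $r$.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(1)$ is a short consequence of the Severi inequality and its
equality case \cite{YZ,GSZ}; see \S\ref{sec:limits}. The content of the paper is
$(1)\Rightarrow(2)$, which we prove in the following form.

\begin{theorem}\label{thm:main}
Let $Y$ be a nonsingular projective surface over $\kk$ and let $r>1/2$ be rational. Then there
are a nonsingular projective surface $S$ and a morphism $S\to Y$ such that
\[
\pi_1(S)\xrightarrow{\ \sim\ }\pi_1(Y),\qquad K_S\ \text{is ample},\qquad
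c_1^2(S)=r\,c_2(S).
\]
\end{theorem}

Compared with Theorem \ref{thm:urzua}, the group is arbitrary, the interval is the largest
possible, the slopes are attained rather than approximated, and the canonical class is ample. In
particular, the analogue of the conjecture of Troncoso and Urz\'ua holds in every positive
characteristic. Unlike \cite{Urz}, we do not control the Picard scheme; we return to this in
\S\ref{sec:limits}.

The characteristic enters through a single sequence of surfaces.

\begin{theorem}\label{thm:input}
Put $n=p+1$. For every odd power $q$ of $p$ there is a nonsingular projective surface $X_q$ with
$\pi_1(X_q)=1$ and $K_{X_q}$ ample, carrying an ample class $\sigma$ such that, as $q\to\infty$,
\[
c_1^2(X_q)\sim n(n^2-1)q^3,\qquad c_2(X_q)=O(q^2),\qquad
K_{X_q}\cdot\sigma\sim n^2(2n-1)q^2,\qquad \sigma^2\sim3n^3q .
\]
Moreover, $\sigma$ is the pullback of a very ample class under a piecewise unramified morphism,
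in the sense of Definition \ref{def:pu}.
\end{theorem}

\subsection{Strategy}
As in \cite{TU}, the group is transferred from $Y$ by taking complete intersections in a product
with a simply connected factor. From \cite{FL} we use two observations: a polarisation comparable
in size to the canonical class moves the slope, down to $1/2$ in the case of double covers; and
high slopes with ample canonical class call for an input surface with a small polarisation.

Two further ingredients are needed. The first gives exact slopes. Sommese \cite{Som} obtains them
from fibred surfaces by base change, which alters $\pi_1$. We keep the base equal to $\PP^1$. The
Chern numbers are then affine functions of the degrees along the base, and we choose these degrees
so that the constant terms vanish (\S\ref{sec:product}). Every rational number between two limiting
slopes is then attained (\S\ref{sec:criterion}).

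The second is the input surface (\S\ref{sec:input}). It is a Kummer cover in the manner of
Hirzebruch \cite{Hir}, branched along all the lines of $\PP^2$ defined over $\FF_q$ and along three
general lines; a finite plane already serves as branch locus in \cite{Eas}. After the
$\FF_q$-points are blown up, the complement of the $\FF_q$-lines is a purely inseparable cover of a
punctured plane, and so it is simply connected. An argument of Abhyankar \cite{Abh} takes care of
the three remaining lines.

\section{The product construction}\label{sec:product}

We write line bundles additively and omit pullbacks under projections and inclusions. In
characteristic $p$ a base point free linear system may have only singular members, so we first
isolate a class of morphisms for which this does not happen.

\begin{definition}\label{def:pu}
Let $V$ be a nonsingular projective variety. A finite morphism $g:V\to Z$ to a projective variety
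is \emph{piecewise unramified} if $V$ is a finite disjoint union of nonsingular locally closed
subvarieties, on each of which $g$ is unramified.
\end{definition}

If $g$ is piecewise unramified, then so is its product with the identity of any nonsingular
projective variety.

\begin{lemma}\label{lem:bertini}
Let $g:V\to Z$ be piecewise unramified, with $\dim V\ge3$, and let $D\subset V$ be the pullback of
a general member of a very ample linear system on $Z$. Then $D$ is nonsingular and connected,
$g|_D$ is piecewise unramified, and $\pi_1(D)\to\pi_1(V)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $V=\bigsqcup V_i$ be as in Definition \ref{def:pu}. Bertini's smoothness theorem holds in any
characteristic for unramified morphisms to projective space \cite[Thm.~6.3]{Jou}. Hence each scheme
$D\cap V_i$ is empty or a nonsingular divisor of $V_i$. At every point of $D$, a local equation of
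$D$ thus has nonzero differential on the piece through that point, and therefore on $V$. So $D$ is
nonsingular, and the components of the $D\cap V_i$ show that $g|_D$ is piecewise unramified.

Since $g$ is finite, $D$ is ample. By the Grothendieck--Lefschetz theorem \cite[Exp.~X]{SGA2}, an
effective ample divisor on a nonsingular projective variety of dimension at least $3$ is connected,
and its inclusion induces an isomorphism on $\pi_1$.
\end{proof}

By a \emph{good pair} $(P,M)$ we mean a nonsingular projective fourfold $P$ together with the
pullback $M$ of a very ample class under a piecewise unramified morphism $P\to Z$, such that
$K_P+M$ is ample. Its \emph{invariants} are
\begin{equation}\label{eq:invariants}
m=M^4,\qquad \mu=K_P\cdot M^3,\qquad \alpha=K_P^2\cdot M^2,\qquad \beta=c_2(P)\cdot M^2 .
\end{equation}

\begin{construction}\label{constr:S}
Let $(P,M)$ be a good pair and let $t\ge1$, $u\ge6$ and $w\ge1$ be integers. Denote by $F$ the class
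of a fibre of $P\times\PP^1\to\PP^1$. Let $T\subset P\times\PP^1$ be the intersection of three
divisors of classes
\[
D_1=M+(u-5)F,\qquad D_2=2M+(2u+16)F,\qquad D_3=3M+(3u-9)F .
\]
Put $L=tM+wF$, and denote by $F'$ the class of a fibre of $T\times\PP^1\to\PP^1$. Let
$S\subset T\times\PP^1$ be a divisor of class $L+2F'$. The four divisors are chosen one after the
other, each as the pullback of a general member of the corresponding very ample system on
$Z\times\PP^1$ or $Z\times\PP^1\times\PP^1$.
\end{construction}

The shifts $(v_1,v_2,v_3)=(-5,16,-9)$ satisfy $\sum v_i=2$ and $\sum iv_i=\sum v_i/i=0$. These
three relations are what removes the constant terms from the formulas below.

\begin{proposition}\label{prop:S}
In Construction \ref{constr:S}, $S$ is a nonsingular projective surface and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the projection $S\to P$ induces an isomorphism on $\pi_1$;
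\item $K_S$ is ample;
\item $c_1^2(S)=12(uA+wA')$ and $c_2(S)=12(uC+wC')$, where
\begin{align*}
A&=3\alpha+6(t+8)\mu+3(t^2+16t+60)m, & A'&=2\mu+2(t+6)m,\\
C&=3\beta+3(t+8)\mu+(6t^2+24t+125)m, & C'&=\mu+(4t+6)m .
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
All coefficients in the four classes are positive, so Lemma \ref{lem:bertini} applies at each step.
It shows that $T$ and $S$ are nonsingular projective surfaces.

(a) By the same lemma and the K\"unneth formula for proper varieties \cite[X, Cor.~1.7]{SGA1}, the
natural maps give
\[
\pi_1(S)\simeq\pi_1(T\times\PP^1)\simeq\pi_1(T)\simeq\pi_1(P\times\PP^1)\simeq\pi_1(P).
\]

(b) The equation of $S$ is $s_0x^2+s_1xy+s_2y^2=0$, where $(x:y)$ are coordinates on $\PP^1$ and the
$s_i$ are general elements of a base point free space of sections of $L$. Three such sections have no
common zero on the surface $T$, so $S\to T$ is finite of degree $2$. By adjunction,
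\[
K_T=K_P+6M+6uF,\qquad K_S=K_T+L .
\]
The class $K_P+(t+6)M+(6u+w)F$ is ample on $P\times\PP^1$, and $K_S$ is its pullback under a finite
morphism.

(c) Since $F^2=0$, the class of $T$ is
\[
D_1D_2D_3=6M^3+\big(6(u-5)+3(2u+16)+2(3u-9)\big)M^2F=6M^3+18u\,M^2F .
\]
We deduce the following intersection numbers on $T$:
\begin{gather*}
M^2=18um,\qquad M\cdot F=6m,\qquad K_T\cdot F=6\mu+36m,\\
K_T\cdot M=u(18\mu+144m),\qquad K_T^2=u(18\alpha+288\mu+1080m).
\end{gather*}
The class $c_1^2-2c_2$ is additive in exact sequences, and $\sum D_i^2=14M^2+28u\,MF$. The normal
bundle sequence of $T$ therefore gives
\[
K_T^2-2c_2(T)=18u(\alpha-2\beta)-14\cdot18um-28u\cdot6m=u(18\alpha-36\beta-420m),
\]
that is, $c_2(T)=u(18\beta+144\mu+750m)$. For $S\subset T\times\PP^1$ the same argument gives
$K_S^2-2c_2(S)=2\big(K_T^2-2c_2(T)\big)-6L^2$. Hence
\[
c_1^2(S)=2(K_T+L)^2,\qquad c_2(S)=2\big(c_2(T)+K_T\cdot L+2L^2\big),
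\]
the products being taken on $T$. It remains to substitute
\[
K_T\cdot L=tu(18\mu+144m)+w(6\mu+36m),\qquad L^2=18t^2um+12twm .\qedhere
\]
\end{proof}

\section{A criterion for exact slopes}\label{sec:criterion}

The numbers $A,A',C,C'$ of Proposition \ref{prop:S} do not depend on $u$ or $w$. It is thus enough
to place the required slope strictly between $A'/C'$ and $A/C$.

\begin{proposition}\label{prop:criterion}
Let $(P_j,M_j)$ be a sequence of good pairs whose invariants satisfy
\[
\frac{\mu}{m}\longrightarrow+\infty,\qquad \frac{\beta m}{\mu^2}\longrightarrow0,\qquad
\frac{\alpha m}{\mu^2}\longrightarrow\theta
\]
for some real number $\theta>0$, and let $r>1/2$ be rational. Then for all large $j$ there are
$t,u,w$ such that Construction \ref{constr:S}, applied to $(P_j,M_j)$, gives a surface of Chern
slope $r$.
\end{proposition}

\begin{proof}
For $\lambda>0$ set
\[
s(\lambda)=\frac{\theta+2\lambda+\lambda^2}{\lambda+2\lambda^2}
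=\frac{\theta}{\lambda(1+2\lambda)}+\frac{2+\lambda}{1+2\lambda},\qquad
\tilde s(\lambda)=\frac{2+2\lambda}{1+4\lambda}.
\]
The function $s$ decreases strictly from $+\infty$ to $1/2$. Moreover $\tilde s<s$, because
\[
(2+\lambda)(1+4\lambda)-(2+2\lambda)(1+2\lambda)=3\lambda>0 .
\]
Let $\lambda_0$ be the solution of $s(\lambda_0)=r$. Then $\tilde s(\lambda_0)<r$, so we may fix
$\lambda$ slightly smaller than $\lambda_0$ with
\[
\tilde s(\lambda)<r<s(\lambda).
\]

Take $t=\lceil\lambda\mu/m\rceil$. As $j\to\infty$ we have $t\to\infty$ and $tm/\mu\to\lambda$, whence
\[
\frac{Am}{3\mu^2}\to\theta+2\lambda+\lambda^2,\qquad
\frac{Cm}{3\mu^2}\to\lambda+2\lambda^2,\qquad
\frac{A'}{\mu}\to2+2\lambda,\qquad
\frac{C'}{\mu}\to1+4\lambda .
\]
For large $j$ the rational numbers $C$, $C'$, $A-rC$ and $rC'-A'$ are therefore all positive. Let
$(u,w)$ be a positive multiple of $(rC'-A',\,A-rC)$ with integer entries and $u\ge6$. By Proposition
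\ref{prop:S}(c), $c_2(S)>0$ and
\[
c_1^2(S)-r\,c_2(S)=12\big(u(A-rC)-w(rC'-A')\big)=0 .\qedhere
\]
\end{proof}

\section{The input surfaces}\label{sec:input}

In this section $q$ is an odd power of $p$, $n=p+1$ and $N=q^2+q+1$. Thus $n$ is prime to $p$, it
divides $q+1$, and $N\equiv1\pmod n$. The plane has $N$ points and $N$ lines defined over $\FF_q$, and
each of these points lies on $q+1$ of these lines.

We start from the well-known surface
\[
W=\Big\{(x,y)\in\PP^2\times\PP^2\ :\ \sum x_iy_i=\sum x_i^qy_i=0\Big\},
\]
which compactifies Drinfeld's half-space of dimension $2$ over $\FF_q$. Let $H$ and $H'$ be the
hyperplane classes of the two factors.

\begin{lemma}\label{lem:W}
The projection $\pr_1:W\to\PP^2$ is the blow-up of the $\FF_q$-points. Let $E$ be its exceptional
divisor and $\Lambda$ the union of the strict transforms of the $\FF_q$-lines. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
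\item $H^2=1$, $H\cdot H'=q+1$, $H'^2=q$ and $K_W=(q-2)H-H'$;
\item $\Lambda$ consists of $N$ disjoint nonsingular rational curves, and has class $(q+1)H'-qH$;
\item $\pi_1(W\smallsetminus\Lambda)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the chart $x=(1:\xi:\eta)$ the first equation eliminates $y_0$, and $W$ becomes the hypersurface
$(\xi^q-\xi)y_1+(\eta^q-\eta)y_2=0$ of $\mathbb{A}^2\times\PP^1$. The functions $\xi^q-\xi$ and
$\eta^q-\eta$ vanish simultaneously just at the $\FF_q$-points, and form a system of local parameters
at each of them. The other two charts are alike, which proves the first assertion.

(a) The surface $W$ is a complete intersection of classes $H+H'$ and $qH+H'$. Multiply these classes
and apply adjunction.

(b) Two $\FF_q$-lines meet transversally at an $\FF_q$-point, so their strict transforms are disjoint.
Comparing (a) with $K_W=-3H+E$ gives $E=(q+1)H-H'$. Hence $\Lambda=NH-(q+1)E=(q+1)H'-qH$.

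(c) The fibre of $\pr_2$ over a geometric point $y$ is, as a set, the intersection of the lines
$\sum x_iy_i=0$ and $\sum x_iy_i^{1/q}=0$. They coincide if $y\in\PP^2(\FF_q)$, and the fibre is then a
component of $\Lambda$; every component arises in this way. Otherwise the fibre is one point. The proper
morphism
\[
\pr_2:W\smallsetminus\Lambda\longrightarrow\PP^2\smallsetminus\PP^2(\FF_q)
\]
is thus finite, radicial and surjective, so it induces an isomorphism on $\pi_1$
\cite[IX, Thm.~4.10]{SGA1}. Its target is simply connected by purity of the branch locus
\cite[X, \S3]{SGA1}.
\end{proof}

\begin{construction}\label{constr:X}
Let $\Delta$ be the product of equations of the $N$ lines defined over $\FF_q$. Let $l_0,l_1,l_2$ be
general linear forms over $\kk$, and let $C_i\subset W$ be the preimage of the line $l_i=0$. These
lines contain no $\FF_q$-point and form a triangle with no vertex on an $\FF_q$-line. Hence
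\[
D=\Lambda+C_0+C_1+C_2
\]
is a simple normal crossing divisor, with $N+3$ rational components and $3N+3$ nodes. Let
$g:X_q\to W$ be the normalisation of $W$ in the field obtained by adjoining $n$-th roots of the three
functions
\[
f_i=\Delta/l_i^N,\qquad i=0,1,2 .
\]
\end{construction}

\begin{proposition}\label{prop:X}
In Construction \ref{constr:X}, write $X=X_q$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is nonsingular, and $g$ is Galois of degree $n^3$ and piecewise unramified;
\item $\pi_1(X)=1$;
\item $K_X$ is $\mathbb{Q}$-linearly equivalent to $g^*(aH+bH')$, where $a=1+\frac{q-3}{n}$ and
$b=q-\frac{q+1}{n}$; in particular $K_X$ is ample;
\item $c_2(X)=2Nn^3-4Nn^2+(3N+3)n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $W$ we have
\[
\Div(f_i)=\Lambda+(q+1)E-NC_i\equiv\Lambda-C_i\pmod n .
\]
Orders of vanishing along the $C_i$ show that the $f_i$ generate a subgroup isomorphic to
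$(\mathbb{Z}/n)^3$ modulo $n$-th powers. By Kummer theory, $g$ is Galois of degree $n^3$.

In the completed local ring of $W$ at a closed point, every unit is an $n$-th power. At a point of
$\Lambda\cap C_0$, let $\xi$ and $\eta$ be local equations of $\Lambda$ and $C_0$. There $(f_0,f_1,f_2)$
equals $(\xi/\eta,\xi,\xi)$ modulo $n$-th powers. At the point $C_0\cap C_1$, with local equations $\xi$
and $\eta$, it equals $(1/\xi,1/\eta,1)$. So at each node of $D$ the $f_i$ generate, modulo $n$-th
powers, the same group as the equations of the two branches. At a nonsingular point of $D$ they generate
the same group as an equation of $D$, and off $D$ they are $n$-th powers. In formal coordinates $g$ is
therefore given by
\begin{equation}\label{eq:local}
(\xi,\eta)\mapsto(\xi^n,\eta^n),\qquad(\xi,\eta)\mapsto(\xi^n,\eta),\qquad(\xi,\eta)\mapsto(\xi,\eta)
\end{equation}
in these three cases respectively. Hence $X$ is nonsingular. The reduced preimages of the set of nodes,
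of the nonsingular locus of $D$ and of $W\smallsetminus D$ are \'etale over these loci, so $g$ is
piecewise unramified.

(b) Let $X'\to X$ be a connected finite \'etale cover, and let $h:V\to W$ be the Galois closure of
$X'\to W$, with group $\Gamma$. As $X$ is Galois over $W$, all conjugates of $X'$ are \'etale over $X$,
and so is $V$. Thus $V$ is nonsingular and $h$ also has the local form \eqref{eq:local}. In particular
$h^*C_i=nR_i$, where $R_i$ is a disjoint union of nonsingular curves.

We now argue as in \cite{Abh}. Each component $R$ of $R_i$ satisfies
\[
R^2=R\cdot R_i=\tfrac1n\,h_*R\cdot C_i>0,
\]
because $h_*R$ is a positive multiple of $C_i$ and $C_i^2=1$. By the Hodge index theorem, two curves of
positive self-intersection cannot be disjoint, so $R_i$ is irreducible. Its inertia group $I_i$, which
has order $n$, is consequently normal in $\Gamma$. Then $I=I_0I_1I_2$ is a normal subgroup of order at
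most $n^3$.

Over $W\smallsetminus\Lambda$, the normal cover $V/I\to W$ is unramified in codimension one, hence
\'etale by purity. It has degree $1$ by Lemma \ref{lem:W}(c). So $|\Gamma|\le n^3=\deg g$, which forces
$V=X'=X$.

(c) The ramification is tame, so $K_X$ is the pullback of $K_W+(1-\frac1n)(\Lambda+3H)$. By Lemma
\ref{lem:W} this class is $aH+bH'$. Since $q\ge2$ and $n\ge3$, both $a$ and $b$ are positive. The class
is thus ample on $W$, and $g$ is finite.

(d) Write $e$ for the $\ell$-adic Euler characteristic. We have $e(W)=N+3$ and
$e(D)=2(N+3)-(3N+3)=3-N$. So $W\smallsetminus D$ has Euler characteristic $2N$, and the nonsingular locus
of $D$ has Euler characteristic $-4N$.

Let $D'$ be the reduced preimage of $D$. By \eqref{eq:local}, $\Omega^1_X(\log D')=g^*\Omega^1_W(\log D)$.
The second Chern numbers of $\Omega^1_X(\log D')$ and $\Omega^1_W(\log D)$ are the Euler characteristics
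of the complements of $D'$ and $D$, so $e(X\smallsetminus D')=2Nn^3$. Over the nonsingular locus of $D$,
the curve $D'$ is an \'etale cover of degree $n^2$, tamely ramified at the boundary, and it has $n$ points
over each node. By Riemann--Hurwitz, $e(D')=-4Nn^2+(3N+3)n$. Adding the two contributions gives
$c_2(X)=e(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:input}]
The class $H+H'$ is very ample on $W$; put $\sigma=g^*(H+H')$. By Lemma \ref{lem:W}(a) and Proposition
\ref{prop:X},
\begin{gather*}
\sigma^2=3n^3(q+1),\qquad K_{X_q}\cdot\sigma=n^3\big(a(q+2)+b(2q+1)\big),\\
K_{X_q}^2=n^3\big(a^2+2ab(q+1)+b^2q\big).
\end{gather*}
Since $a\sim q/n$ and $b\sim(1-1/n)q$, these numbers have the stated growth. The other assertions are
contained in Proposition \ref{prop:X}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
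Choose a very ample class $B$ on $Y$ with $K_Y+B$ ample. For each odd power $q$ of $p$, take $X=X_q$ and
$\sigma$ from Theorem \ref{thm:input}, and set
\[
P=X\times Y,\qquad M=\sigma+B .
\]
The morphism $X\times Y\to W\times Y$ is piecewise unramified, $M$ is the pullback of a very ample class
under it, and $K_P+M=(K_X+\sigma)+(K_Y+B)$ is ample. So $(P,M)$ is a good pair. Using
$c_2(P)=c_2(X)+K_XK_Y+c_2(Y)$, we find that its invariants \eqref{eq:invariants} are
\begin{align*}
m&=6\,\sigma^2B^2,\\
\mu&=3(K_X\cdot\sigma)B^2+3\,\sigma^2(K_Y\cdot B),\\
\alpha&=K_X^2B^2+4(K_X\cdot\sigma)(K_Y\cdot B)+\sigma^2K_Y^2,\\
\beta&=c_2(X)B^2+2(K_X\cdot\sigma)(K_Y\cdot B)+\sigma^2c_2(Y).
\end{align*}
The surface $Y$ and the class $B$ stay fixed as $q\to\infty$, so Theorem \ref{thm:input} gives
\[
m\sim18n^3B^2q,\qquad\mu\sim3n^2(2n-1)B^2q^2,\qquad\alpha\sim n(n^2-1)B^2q^3,\qquad\beta=O(q^2).
\]
The hypotheses of Proposition \ref{prop:criterion} are therefore satisfied, with
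\[
\theta=\frac{2(n^2-1)}{(2n-1)^2}>0 .
\]
For large $q$ we obtain a surface $S$ with $c_1^2(S)=r\,c_2(S)$. By Proposition \ref{prop:S}, $K_S$ is
ample and $S\to X\times Y$ induces an isomorphism on $\pi_1$. As $\pi_1(X)=1$, so does $S\to Y$.
\end{proof}

\section{The endpoint \texorpdfstring{$1/2$}{1/2}}\label{sec:limits}

A single group rules out all the remaining slopes. We use the Severi inequality in arbitrary
characteristic, due to Yuan and Zhang, together with a consequence of its refinement by Gu, Sun and Zhou.

\begin{theorem}[\cite{YZ,GSZ}]\label{thm:severi}
Let $S$ be a minimal surface of general type over $\kk$ whose Albanese morphism is generically finite onto
its image. Then $K_S^2\ge4\chi(\OO_S)$, and equality implies $\dim\Alb(S)=2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:main} gives $(1)\Rightarrow(2)$. A nonsingular projective surface with ample canonical
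class is minimal and of general type, whence $(2)\Rightarrow(3)$.

Assume (3); then $r$ is rational. Let $G$ be the fundamental group of an abelian threefold. It is
admissible, by Lemma \ref{lem:bertini} applied to the identity of that threefold. Let $S$ be a minimal
surface of general type with $\pi_1(S)\simeq G$ and slope $r$.

The group $G$ is abelian and infinite, and for a prime $\ell\neq p$ the pro-$\ell$ part of each of its open
subgroups is isomorphic to $\mathbb{Z}_\ell^6$. So $S$ has connected \'etale covers $S'$ of arbitrarily
large degree $d$, all with $b_1(S')=6$. From
\[
d\,c_2(S)=c_2(S')=2-2b_1(S')+b_2(S')\ge-10
\]
we get $c_2(S)\ge0$. Since the slope of $S$ is defined, $c_2(S)>0$.

Next, $\dim\Alb(S)=b_1(S)/2=3$. Suppose that the Albanese image is a curve. Stein factorisation then gives a
morphism with connected fibres from $S$ onto a nonsingular curve whose image generates $\Alb(S)$. This curve
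has genus at least $3$, so its fundamental group is a nonabelian quotient of $G$, which is absurd. Thus
Theorem \ref{thm:severi} applies and gives $K_S^2>4\chi(\OO_S)$. By Noether's formula
$12\chi(\OO_S)=c_1^2(S)+c_2(S)$, this means $2c_1^2(S)>c_2(S)$, that is, $r>1/2$.
\end{proof}

For the trivial group, Urz\'ua \cite{Urz} obtains density in $[2,\infty)$ with the further property
$H^1(S,\OO_S)=0$, so that the Picard scheme is reduced. Our proof that $X_q$ is simply connected passes
through a purely inseparable morphism and gives no such vanishing. We leave the following open.

\begin{question}
In Theorem \ref{thm:main}, can $S$ be chosen so that $H^1(Y,\OO_Y)\to H^1(S,\OO_S)$ is also an isomorphism?
\end{question}

\end{document}
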